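\documentclass[twocolumn,showkeys,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Subsystem Codes Beat the Quantum Hamming Bound at Every Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Klappenecker and Sarvepalli found arbitrarily long subsystem codes with
one logical qubit that violate the quantum Hamming bound. We show that
the bound fails at every rate strictly between $0$ and $1$, and we
determine the order of growth that replaces it. At a fixed rate, the
least redundancy $n-k-r$ of an $[[n,k,r,2t+1]]$ subsystem code is
$\Theta(t)$ throughout the Gilbert-Varshamov range, whereas the Hamming
bound demands at least $t\log(n/t)$. As the rate tends to one, the least
redundancy lies between $1-o(1)$ and $2+o(1)$ times $t\log(n/(n-k))$.
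Such savings require nonadditive codes: every stabilizer subsystem code
obeys the Hamming bound with $n$ replaced by $k$.
\end{abstract}

\keywords{quantum Hamming bound, subsystem codes, nonadditive codes,
isoperimetric inequality}
\maketitle

A degenerate quantum code need not tell its correctable errors apart, so
the sphere-packing argument does not apply to it. For subspace codes,
this freedom turns out not to help. Gottesman \cite{gottesman97} proved
the quantum Hamming bound for binary stabilizer codes correcting one or
two errors, and Ashikhmin and Litsyn \cite{ashikhmin99} established it
asymptotically. A recent preprint of Zhang and Chen \cite{zhang26} proves
it for all binary subspace codes of dimension at least two.

Subsystem codes \cite{kribs05} behave differently. The pure ones satisfy
a Hamming bound \cite{aly06}, but Klappenecker and Sarvepalli showed that
impure ones can violate it \cite{ks07a}, and that all Bacon-Shor codes
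\cite{bacon06} with parameters $[[(2t+1)^2,1,4t^2,2t+1]]$ do so
\cite{ks07b}. These codes have vanishing rate and vanishing relative
distance. One can get violations with linear distance by appending many
idle gauge qubits to a good stabilizer code, but this drives the rate
down. It remains to ask whether the bound survives at high rates and, if
not, what takes its place. We answer both questions in this note.
\textit{At every rate, a bounded number of redundant qubits per corrected
error is sufficient, no matter how long the code is, and this is optimal
up to a constant factor.}

We use the general notion of a subsystem code, which includes nonadditive
codes. An $[[n,k,r,d]]$ subsystem code is a subspace $A\otimes B$ of
$(\mathbb{C}^2)^{\otimes n}$, with $\dim A=2^k$ and $\dim B=2^r$, whose
projector $P$ satisfies
\begin{equation}\label{detect}
PEP=I_A\otimes g_E
\end{equation}
for every operator $E$ acting on fewer than $d$ qubits; here $g_E$ is
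some operator on $B$. Thus $d$ is a lower bound on the distance. We take
$d=2t+1$ with integers $k,t\ge1$, and we allow $\dim B$ to be any positive
integer. The \textit{redundancy} of the code is $s=n-k-r$, so the code
fills a fraction $2^{-s}$ of the Hilbert space. Logarithms are to base
two, and
$$
V(j)=\sum_{i=0}^{j}\binom{n}{i}3^i,\qquad
U(j)=\sum_{i=0}^{j}\binom{n}{i}.
$$
In this notation, the Hamming bound for pure subsystem codes reads
\begin{equation}\label{hamming}
2^{s}\ge V(t).
\end{equation}
We will often use the standard estimates
\begin{equation}\label{volume}
(3n/j)^j\le V(j)\le(3\ee n/j)^j,\qquad 1\le j\le n.
\end{equation}

We begin with the construction. A random stabilizer code corrects most
errors up to about twice the weight that it can correct in the worst
case. We spend nearly all of this capacity on the gauge subsystem, and
keep a margin of $2t$ for the actual errors. The view of syndromes as a
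subsystem is due to Knill, Laflamme, and Viola \cite{klv00}, and the
averaging is that of the quantum Gilbert-Varshamov bound \cite{crss97}.
Sums of translates of a stabilizer code are familiar from union codes
\cite{grassl97}, and nonadditive subsystem codes were constructed in
\cite{shin12}. In a union code the translates enlarge the logical space,
while here they enlarge the gauge space.

Let $D$ be an integer with $2t\le D\le n$ and $V(D)\le2^{n-k-1}$, and put
$w=D-2t$. We claim that there is an $[[n,k,r,2t+1]]$ subsystem code, with
$r$ an integer, such that
\begin{equation}\label{ratio}
2^s<16\,V(D)/V(w).
\end{equation}
Let $k'\ge k$ be the largest integer with $V(D)\le2^{n-k'-1}$, so that
$2^{n-k'}<4V(D)$. Label the Pauli operators $\sigma_u$ by vectors
$u\in\F_2^{2n}$, write $\wt(u)$ for the number of qubits on which
$\sigma_u$ acts nontrivially, and let $\perp$ denote the symplectic dual.
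Choose $S$ uniformly among the self-orthogonal subspaces of $\F_2^{2n}$
of dimension $n-k'$. The symplectic group is transitive on nonzero
vectors, so each of them lies in $S^\perp$ with probability
$$
\frac{2^{n+k'}-1}{4^n-1}<2^{k'-n}.
$$
Call a vector $u$ of weight at most $w$ \textit{isolated} if no $v\ne u$
of weight at most $D$ satisfies $u+v\in S^\perp$. A given $u$ fails to be
isolated with probability at most $V(D)2^{k'-n}\le1/2$. Hence we can fix
an $S$ that has at least $V(w)/2$ isolated vectors, and select from them
a set $\Gamma$ of size $2^{r'}>V(w)/4$, with $r'\ge0$ an integer.

Let $C$ be an $[[n,k']]$ stabilizer code defined by $S$, with projector
$\Pi$. Take $u,u'\in\Gamma$ and a vector $f$ with $\wt(f)\le2t$. The
operator $\Pi\sigma_{u'}^\dagger\sigma_f\sigma_u\Pi$ vanishes unless
$u'+f+u\in S^\perp$. In the latter case $f+u=u'$, because
$\wt(f+u)\le D$ and $u'$ is isolated, and so
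$\sigma_{u'}^\dagger\sigma_f\sigma_u$ is a scalar. Therefore
\begin{equation}\label{sectors}
\Pi\sigma_{u'}^\dagger\sigma_f\sigma_u\Pi=c_f(u',u)\,\Pi
\end{equation}
for some numbers $c_f(u',u)$ that vanish unless $u'=u+f$. The case $f=0$
shows that
$$
\psi\otimes|u\rangle\longmapsto\sigma_u\psi
$$
is an isometry from $C\otimes\mathbb{C}^\Gamma$ onto
$\bigoplus_{u\in\Gamma}\sigma_uC$. By (\ref{sectors}), the compression of
$\sigma_f$ to this subspace is $I_C\otimes c_f$. By linearity,
(\ref{detect}) holds for all operators acting on at most $2t$ qubits.
Declaring $k'-k$ of the logical qubits to be gauge qubits preserves
(\ref{detect}) and leaves the redundancy equal to $n-k'-r'$. The
inequalities $2^{n-k'}<4V(D)$ and $2^{r'}>V(w)/4$ now give (\ref{ratio}).

To simplify (\ref{ratio}), put $a_j=\binom nj3^j$. The quotients
$a_{j+1}/a_j$ decrease with $j$, so $V(j)/a_j=\sum_{i\le j}a_{j-i}/a_j$
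increases with $j$. It follows that
$V(j)/V(j-1)=(1-a_j/V(j))^{-1}$ decreases, that is, $\log V$ is concave
on $\{0,\dots,n\}$. Since $V(0)=1$, we obtain $V(w)\ge V(D)^{w/D}$, and
hence $V(D)/V(w)\le V(D)^{2t/D}$. Together with (\ref{volume}), this
proves the following.

\begin{theorem}\label{exist}
If $2t\le D\le n$ and $V(D)\le2^{n-k-1}$, then there exists an
$[[n,k,r,2t+1]]$ subsystem code, with $r$ an integer, whose redundancy
satisfies
$$
s<4+2t\log(3\ee n/D).
$$
\end{theorem}

We turn to a packing bound that holds without any assumption of purity or
additivity. Instead of counting the errors, we estimate how much they
enlarge a subspace. For a subspace $W$ of $(\mathbb{C}^2)^{\otimes n}$,
let $W_t$ be the span of the vectors $E\psi$, where $\psi\in W$ and $E$
acts on at most $t$ qubits. For $X\subseteq\{0,1\}^n$, let $X_t$ be the
set of strings within Hamming distance $t$ of $X$. We claim that for every
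$W$ there is a set $X$ with
\begin{equation}\label{lead}
|X|=\dim W,\qquad |X_t|\le\dim W_t.
\end{equation}
The argument is the one that Dvir and Shpilka used to obtain dimension
expanders from monotone maps \cite{dvir11}. Order the strings as binary
numbers. The \textit{leading string} of a nonzero vector is the largest
string at which it has a nonzero coefficient in the computational basis.
By Gaussian elimination, the nonzero vectors of a subspace have exactly
as many distinct leading strings as its dimension. Let $X$ be the set of
leading strings of $W$. Suppose that $\psi\in W$ has leading string $x$,
and that $y$ differs from $x$ on a set $T$ of at most $t$ positions. The
operator
$$
E=\bigotimes_{i\in T}|y_i\rangle\langle x_i|
$$
annihilates the basis vectors whose strings disagree with $x$ somewhere
on $T$. It adds the same integer $y-x$ to all the remaining strings, and
so preserves their order. Thus $E\psi\in W_t$ has leading string $y$.
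Every element of $X_t$ is therefore a leading string of $W_t$, which
proves (\ref{lead}).

Harper's theorem \cite{harper66,frankl81} states that, among the subsets
$X$ of $\{0,1\}^n$ of a given size, $|X_t|$ is minimized by a set that
consists, for some $w$, of all strings of weight less than $w$ and some
strings of weight $w$. With the convention $U(-1)=0$, write
$$
\dim B=(1-\alpha)U(w-1)+\alpha U(w),
$$
where $w\ge0$ and $0<\alpha\le1$. A minimizing set of size $\dim B$
contains $\alpha\binom nw$ strings of weight $w$. Its $t$-neighborhood
contains all strings of weight less than $w+t$. By double counting
inclusions of supports, it also contains at least
$$
\alpha\binom nw\binom{n-w}{t}\Big/\binom{w+t}{t}=\alpha\binom{n}{w+t}
$$
strings of weight $w+t$.

Now consider any $[[n,k,r,2t+1]]$ subsystem code, and let $a$ run through
an orthonormal basis of $A$. If $E$ and $E'$ each act on at most $t$
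qubits, then (\ref{detect}) applies to $E'^\dagger E$. Hence the $2^k$
subspaces $(a\otimes B)_t$ are mutually orthogonal, and one of them has
dimension at most $2^{n-k}$. By (\ref{lead}) and the preceding paragraph,
\begin{equation}\label{packing}
2^{n-k}\ge(1-\alpha)U(w+t-1)+\alpha U(w+t).
\end{equation}
Let $M$ be the largest integer with $U(M)\le2^{n-k}$, and put
$\mu=(n-M)/(M+1)$. For $0\le j\le M$ we have
$$
U(j+1)\ge\sum_{i=0}^{j}\binom ni\frac{n-i}{i+1}\ge\mu\,U(j),
$$
and $U(j+1)\ge\mu U(j)$ is trivial for $j=-1$. Inequality (\ref{packing})
forces $w+t-1\le M$. We may therefore apply this estimate $t$ times to
each term on its right hand side, and we find
$2^{n-k}\ge\mu^t\dim B$. Finally, $U(M)\ge2^M$ gives $M\le n-k$. We have
arrived at a substitute for (\ref{hamming}).

\begin{theorem}\label{converse}
Let $M$ be the largest integer with $U(M)\le2^{n-k}$. Every
$[[n,k,r,2t+1]]$ subsystem code, pure or impure, additive or not,
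satisfies
$$
2^{s}\ge\Big(\frac{n-M}{M+1}\Big)^{t}\ge\Big(\frac{k}{n-k+1}\Big)^{t}.
$$
\end{theorem}

Let us compare the two theorems. Denote by $s(n,k,t)$ the least
redundancy of an $[[n,k,r,2t+1]]$ subsystem code. From now on, let $D$ be
the largest integer with $V(D)\le2^{n-k-1}$, and assume $1\le t\le D/2$.
This is the range in which the Gilbert-Varshamov argument supplies
stabilizer codes.

Suppose first that $k/n\to\kappa$ with $0<\kappa<1$, and let $H$ be the
binary entropy function. The usual entropy estimates for $U$ and $V$ give
$M/n\to\beta$ and $D/n\to\rho$, where $\beta\in(0,1/2)$ and
$\rho\in(0,3/4)$ are determined by
$$
H(\beta)=H(\rho)+\rho\log3=1-\kappa.
$$
The coefficients of $t$ in the lower and the upper bound on $s(n,k,t)$
thus tend to the positive constants $\log((1-\beta)/\beta)$ and
$2\log(3\ee/\rho)$.

Suppose next that $k/n\to1$, and put $L=\log(n/(n-k))$, so that
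$L\to\infty$. The coefficient $\log(k/(n-k+1))$ in the lower bound is
$L-O(1)$. For the upper bound, put $y=n/(D+1)\ge1$. The maximality of $D$
and (\ref{volume}) yield
$$
(D+1)\log(3\ee y)>n-k-1\ge(n-k)/2,
$$
and hence $\log y-\log\log(3\ee y)<L+1$. This implies
$\log y\le(1+o(1))L$. Since $n/D\le2y$, we get
$\log(3\ee n/D)\le(1+o(1))L$.

Lastly, by (\ref{volume}), the codes of Theorem~\ref{exist} satisfy
$$
\frac{V(t)}{2^s}>\frac1{16}\Big(\frac{D^2}{3\ee^2nt}\Big)^{t}.
$$
As $48\ee^2<355$, the right hand side exceeds $16^{t-1}$ whenever
$t\le D^2/(355n)$, and every such $t$ is at most $D/2$. These three
computations give our main result.

\begin{theorem}\label{main}
Let $n\to\infty$. The following statements hold uniformly for
$1\le t\le D/2$.

\noindent{\rm(i)} If $k/n\to\kappa\in(0,1)$, then $s(n,k,t)=\Theta(t)$.
More precisely,
$$
\log\frac{1-\beta}{\beta}-o(1)\le\frac{s(n,k,t)}{t}
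\le2\log\frac{3\ee}{\rho}+\frac4t+o(1).
$$
{\rm(ii)} If $k/n\to1$, then
$$
1-o(1)\le\frac{s(n,k,t)}{t\log\big(n/(n-k)\big)}\le2+o(1).
$$
{\rm(iii)} If $t\le D^2/(355n)$, then the quantum Hamming
bound~(\ref{hamming}) is violated by a factor greater than $16^{t-1}$.
In particular, at every rate $\kappa\in(0,1)$, there are subsystem codes
of linear distance that violate it by a factor exponential in $n$.
\end{theorem}

At a fixed rate and for $t=o(n)$, these codes use a vanishing fraction of
the redundancy that (\ref{hamming}) prescribes. We claim that no
stabilizer subsystem code can do this. As in the arguments for degenerate
stabilizer codes in \cite{gottesman97,nemec23}, we count errors on a set
of qubits where there is no degeneracy. The point is that such a set can
always be found with $k$ qubits in it.

A stabilizer (or Clifford) subsystem code is given by a subspace
$G\subseteq\F_2^{2n}$, which represents its gauge group. Its stabilizer
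$S=G\cap G^\perp$ has dimension $s$, the quotient $G^\perp/S$ has
dimension $2k$, and all vectors in $S^\perp\setminus G$ have weight at
least $2t+1$; see \cite{aly06,ks07a}. Let $\Lambda$ be a complement of
$S$ in $G^\perp$. The symplectic form is nondegenerate on $\Lambda$. Write
a basis of $\Lambda$ as the rows of a $2k\times2n$ matrix of zeros and
ones, and let $x_i,z_i\in\mathbb{Z}^{2k}$ be the two columns that belong
to the $i$th qubit. The skew-symmetric integer matrix
$$
\Omega=\sum_{i=1}^n(x_iz_i^{\mathsf T}-z_ix_i^{\mathsf T})
$$
reduces modulo $2$ to the Gram matrix of this basis, so its Pfaffian is
odd. The forms $x_i\wedge z_i$ commute and square to zero. Expanding
$(\sum_ix_i\wedge z_i)^k/k!$ therefore gives
$$
\mathrm{Pf}\,\Omega=\sum_{i_1<\dots<i_k}
\det(x_{i_1},z_{i_1},\dots,x_{i_k},z_{i_k}),
$$
an identity that underlies Lov\'asz's approach to matroid parity
\cite{lovasz79}. One of these determinants must be odd. Let $T$ be the
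corresponding set of $k$ qubits. Then $\Lambda$ projects onto all $2k$
coordinates of $T$. A nonzero vector supported on $T$ is thus not
orthogonal to $\Lambda\subseteq G^\perp$, and so it does not belong to
$G$. If its weight is at most $2t$, then it does not belong to $S^\perp$
either. Consequently, the vectors of weight at most $t$ supported on $T$
lie in distinct cosets of $S^\perp$, of which there are $2^s$.

\begin{theorem}\label{additive}
Every $[[n,k,r,2t+1]]$ stabilizer subsystem code, pure or impure,
satisfies
$$
2^{s}\ge\sum_{j=0}^{t}\binom kj3^j.
$$
\end{theorem}

For $t\le k$, Theorem~\ref{additive} and (\ref{volume}) show that a
stabilizer subsystem code has $s\ge\log V(t)-t\log(\ee n/k)$. At a fixed
rate and for $t=o(n)$, it therefore obeys (\ref{hamming}) to leading
order. By Theorem~\ref{main}, nonadditive subsystem codes improve on its
redundancy by a factor of order at least $\log(n/t)$.

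Our results leave open the factor of two in Theorem~\ref{main}(ii), which
is the same factor that separates the Hamming and Gilbert-Varshamov
bounds at small relative distance. They also do not determine the order
of $s(n,k,t)$ when $k=o(n)$. The codes of Theorem~\ref{exist} are not
explicit, and their redundancy measures the size of the code space rather
than a number of syndrome measurements.

Their parameters are nevertheless easy to state. Let $n\ge48$ be a
multiple of $16$. Since $\log(48\ee)<7.03$, estimate (\ref{volume}) gives
$V(n/16)\le2^{n/2-1}$. By Theorem~\ref{exist}, codes of rate $1/2$ exist
with $s<4+14.06\,t$ for all $t\le n/32$. Taking $t=1$, and passing to a
subspace of $B$ if necessary, we obtain an $[[n,n/2,n/2-18,3]]$ subsystem
code for each such $n$. A pure code with these parameters would need
$3n+1\le2^{18}$, and a stabilizer subsystem code would need
$3n/2+1\le2^{18}$.

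\begin{thebibliography}{99}

\bibitem{gottesman97}
D.~Gottesman, \textit{Stabilizer Codes and Quantum Error Correction},
Ph.D. thesis, Caltech (1997), arXiv:quant-ph/9705052.

\bibitem{ashikhmin99}
A.~Ashikhmin and S.~Litsyn, Upper bounds on the size of quantum codes,
IEEE Trans. Inf. Theory \textbf{45}, 1206 (1999).

\bibitem{zhang26}
Y.-X. Zhang and J.-L. Chen, Degeneracy cannot violate the quantum Hamming
bound, arXiv:2606.15558 (2026).

\bibitem{kribs05}
D.~Kribs, R.~Laflamme, and D.~Poulin, Unified and generalized approach to
quantum error correction, Phys. Rev. Lett. \textbf{94}, 180501 (2005).

\bibitem{aly06}
S.~A. Aly, A.~Klappenecker, and P.~K. Sarvepalli, Subsystem codes,
arXiv:quant-ph/0610153 (2006).

\bibitem{ks07a}
A.~Klappenecker and P.~K. Sarvepalli, On subsystem codes beating the
quantum Hamming or Singleton bound, Proc. R. Soc. A \textbf{463}, 2887
(2007).

\bibitem{bacon06}
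D.~Bacon, Operator quantum error-correcting subsystems for
self-correcting quantum memories, Phys. Rev. A \textbf{73}, 012340 (2006).

\bibitem{ks07b}
A.~Klappenecker and P.~K. Sarvepalli, Asymptotics of the quantum Hamming
bound for subsystem codes, arXiv:0710.4271 (2007).

\bibitem{klv00}
E.~Knill, R.~Laflamme, and L.~Viola, Theory of quantum error correction
for general noise, Phys. Rev. Lett. \textbf{84}, 2525 (2000).

\bibitem{crss97}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane, Quantum
error correction and orthogonal geometry, Phys. Rev. Lett. \textbf{78},
405 (1997).

\bibitem{grassl97}
M.~Grassl and T.~Beth, A note on non-additive quantum codes,
arXiv:quant-ph/9703016 (1997).

\bibitem{shin12}
J.~Shin, J.~Heo, and T.~A. Brun, Codeword-stabilized quantum codes on
subsystems, Phys. Rev. A \textbf{86}, 042318 (2012).

\bibitem{dvir11}
Z.~Dvir and A.~Shpilka, Towards dimension expanders over finite fields,
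Combinatorica \textbf{31}, 305 (2011).

\bibitem{harper66}
L.~H. Harper, Optimal numberings and isoperimetric problems on graphs,
J. Combin. Theory \textbf{1}, 385 (1966).

\bibitem{frankl81}
P.~Frankl and Z.~F\"uredi, A short proof for a theorem of Harper about
Hamming-spheres, Discrete Math. \textbf{34}, 311 (1981).

\bibitem{nemec23}
A.~Nemec and T.~Tansuwannont, A Hamming-like bound for degenerate
stabilizer codes, arXiv:2306.00048 (2023).

\bibitem{lovasz79}
L.~Lov\'asz, On determinants, matchings, and random algorithms, in
\textit{Fundamentals of Computation Theory} (Akademie-Verlag, Berlin,
1979), p.~565.

\end{thebibliography}

\end{document}
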